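# Stability threshold of a Bose-Fermi mixture from the condensation temperature down to zero temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the smallest Bose-Bose repulsion that keeps the compressibility matrix of a uniform Bose-Fermi mixture positive definite, at every temperature between zero and the Bose-Einstein condensation (BEC) temperature $T_{\rm c}$. For a small Bose-Fermi scattering length $a$, and for any mass and density ratio, we obtain the exact terms of order $a^2$, $a^3$, and $a^4\ln|a|$. The next order is no longer universal. For dilute bosons that form Fermi polarons, we derive a relation that does not require weak coupling. It fixes the leading thermal shift of the stability boundary, proportional to $T^{3/2}$, in terms of ground-state quantities alone. The shift comes from the induced three-boson interaction and from Landau damping. Its sign decides whether a mixture that has reached $T_{\rm c}$ can still collapse on further cooling. For weak attraction, thermal bosons destabilize the mixture, which reverses the trend predicted by lowest-order theory.

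## I. Introduction

Fermions mediate an attraction between the bosons in a Bose-Fermi mixture. This interaction has been measured [1], and it can make the gas collapse [2]. Since experiments now follow a condensate across a hetero-nuclear Feshbach resonance [3], one needs to know how much direct Bose-Bose repulsion prevents the collapse, and how this amount changes during cooling.

Manabe and Ohashi [4] studied this question above $T_{\rm c}$, for equal masses and densities, in the self-consistent $T$-matrix approximation (SCTMA). They found that collapse precedes BEC unless the repulsion is strong enough, and they gave an analytic weak-coupling criterion. They left two problems open. One is whether a mixture that reaches $T_{\rm c}$ stays stable down to $T=0$. The other is that their Fermi compressibility violates the Pauli principle.

In this paper, we solve both problems in two regimes where the error can be controlled. For weak coupling, Eq. (8) gives the critical repulsion at all $T\le T_{\rm c}$, through the last universal order. For dilute bosons, Eq. (18) gives the thermal shift of the stability boundary throughout the polaron regime, which includes unitarity.

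Earlier work covers the following. The order-$a^2$ criterion is due to Viverit, Pethick, and Smith at $T=0$ [5], and to Chui and Ryzhov at $T>0$ [6]. The latter also found the induced three-boson term and predicted collapse on cooling. Other finite-temperature studies use mean-field or selected weak-coupling diagrams [7,8]. At $T=0$, our $a^3$ term agrees with what follows from the second-order ground-state energy [9,10]. The resonant regime has been treated at $T=0$ by variational and $T$-matrix methods [11–14]. The coefficient of our logarithm is a three-body quantity contained in the work of Wang and Tan [15], and related logarithms are known for Bose gases and Bose polarons [16,17]. To our knowledge, the $a^3$ term at $T>0$, the logarithmic term in the stability threshold, and the relation (18) are new.

As in Ref. [4], stability means local stability of the uniform gas, and three-body loss is neglected. Our results are asymptotic expansions obtained by diagrammatic power counting. They do not cover comparable densities near unitarity.

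Section II reduces the stability problem to the sign of one coupling constant. We calculate it for weak coupling in Sec. III and for dilute bosons in Sec. IV. We use $\hbar=k_{\rm B}=1$ and unit volume.

## II. Formulation

The Hamiltonian is

$$
H=\int d^3r\Big[\sum_{\alpha={\rm B,F}}\psi_\alpha^\dagger\Big(-\frac{\nabla^2}{2m_\alpha}-\mu_\alpha\Big)\psi_\alpha+g_0\,\psi_{\rm B}^\dagger\psi_{\rm F}^\dagger\psi_{\rm F}\psi_{\rm B}+\frac{U_0}{2}\psi_{\rm B}^{\dagger2}\psi_{\rm B}^2\Big].\tag{1}
$$

We write $\varepsilon_p=p^2/2m_{\rm F}$, $\omega_p=p^2/2m_{\rm B}$, $k_{\rm F}=(6\pi^2n_{\rm F})^{1/3}$, and $\varepsilon_{\rm F}=k_{\rm F}^2/2m_{\rm F}$. The reduced mass is $m_r$. The physical couplings are

$$
g=\frac{2\pi a}{m_r},\qquad U=\frac{4\pi a_{\rm BB}}{m_{\rm B}},\tag{2}
$$

where $g_0=g+g^2\sum_{\mathbf k}2m_r/k^2+\cdots$, and similarly for $U_0$. The mixture is stable when the matrix $\kappa_{\alpha\beta}=\partial n_\alpha/\partial\mu_\beta$ is positive definite.

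Perturbation theory near $T_{\rm c}$ is infrared singular because of the static, long-wavelength part $\phi$ of the Bose field. Following the standard treatment of the dilute Bose gas [18,19], we first integrate out all other modes. This gives

$$
S_{\rm eff}=\frac1T\int d^3r\Big[\frac{|\nabla\phi|^2}{2m^*}+\mathcal V(|\phi|^2)+\cdots\Big],\tag{3}
$$

where $m^*$ is the boson effective mass. The potential $\mathcal V(\rho)$ is the sum of one-particle-irreducible diagrams in the background $\phi=\sqrt\rho$. These are evaluated with gapless free Bose propagators. Their power-law infrared divergences are dropped, because they belong to the fluctuations of $\phi$. We define

$$
u=\frac{\partial^2\mathcal V}{\partial\rho^2},\quad w=\frac{\partial^3\mathcal V}{\partial\rho^3},\quad v_\alpha=-\frac{\partial^2\mathcal V}{\partial\rho\,\partial\mu_\alpha},\quad K_{\alpha\beta}=-\frac{\partial^2\mathcal V}{\partial\mu_\alpha\partial\mu_\beta}.\tag{4}
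$$

In the condensed phase, $\partial\mathcal V/\partial\rho=0$, so that $\partial\rho/\partial\mu_\alpha=v_\alpha/u$. Including the Gaussian fluctuations of $\phi$, the pressure is

$$
P=-\mathcal V(\rho)+\frac{2T}{3\pi}(m^*\rho u)^{3/2}+\cdots.\tag{5}
$$

Differentiating the first term twice gives

$$
\kappa_{\alpha\beta}=K_{\alpha\beta}+\frac{v_\alpha v_\beta}{u}.\tag{6}
$$

In both regimes considered below, $u$ is small, $K$ is bounded, and $v_{\rm B}\simeq1$. The combination $K_{\rm FF}-2v_{\rm F}K_{\rm FB}+v_{\rm F}^2K_{\rm BB}$ tends to the ideal Fermi compressibility $\kappa_{\rm F}>0$. Hence $\kappa_{\rm BB}\simeq1/u$ and $\det\hat\kappa\simeq\kappa_{\rm F}/u$, and **the stability condition is $u>0$**.

Applying $(u^{-1}\partial_\rho)^2$ to the second term in Eq. (5), we find a relative correction to $\kappa_{\rm BB}$ of order at most

$$
\mathcal G=\frac{Tm^{*3/2}(u+\rho|w|)^2}{\rho^{1/2}u^{3/2}}.\tag{7}
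$$

Fluctuations therefore blur the boundary $u=0$ over a width $u_{\rm G}\sim m^*\rho\,(Tw^2)^{2/3}$. We check below that this width lies within our error terms.

The boundary can be followed up to $T_{\rm c}$, because $u=\rho|w|$ gives $\mathcal G=4Tm^{*3/2}|w|^{1/2}\ll1$ however small $\rho$ is. If $u(T_{\rm c})>0$, Eq. (3) describes the usual continuous transition of a repulsive Bose gas. If $u(T_{\rm c})<0$, no stable condensate can grow continuously out of the normal gas.

## III. Stability threshold in the weak-coupling regime

### A. Expansion of the critical Bose-Bose repulsion

Let $k_{\rm F}|a|\to0$ at fixed $m_{\rm B}/m_{\rm F}$ and $n_{\rm B}/n_{\rm F}$. We assume that the interaction ranges are at most of order $|a|$, and that there is no three-body resonance at threshold. For $a>0$, we consider the repulsive atomic branch.

We show that, for $0\le T\le T_{\rm c}$, the mixture is stable for $U>U_{\rm c}(T)$ and unstable for $U<U_{\rm c}(T)$, where

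$$
\boxed{U_{\rm c}(T)=g^2\kappa_{\rm F}+2g^3\frac{\partial S}{\partial\mu}+\frac{32\pi n_{\rm F}a^4}{m_r}\Big(\frac{\theta}{\sin\theta}-\cos\theta\Big)\ln\frac1{k_{\rm F}|a|}+O(a^4).}\tag{8}
$$

Here $\sin\theta=m_{\rm B}/(m_{\rm B}+m_{\rm F})$. The quantities $\mu$ and $\kappa_{\rm F}=\partial n_{\rm F}/\partial\mu$ are those of an ideal Fermi gas at the given $n_{\rm F}$ and $T$. The function $S$ is the principal-value integral

$$
S(\mu,T)=\mathcal P\sum_{\mathbf p,\mathbf k}\Big[\frac{2m_rf_{\mathbf p}}{k^2}-\frac{f_{\mathbf p}(1-f_{\mathbf p+\mathbf k})+n_{\mathbf k}(f_{\mathbf p}-f_{\mathbf p+\mathbf k})}{\omega_{\mathbf k}+\varepsilon_{\mathbf p+\mathbf k}-\varepsilon_{\mathbf p}}\Big],\tag{9}
$$

with $f_{\mathbf p}=[e^{(\varepsilon_p-\mu)/T}+1]^{-1}$ and $n_{\mathbf k}=[e^{\omega_k/T}-1]^{-1}$.

Since $U_{\rm c}\propto g^2$, we count $U$ as second order. We put $\psi_{\rm B}=\sqrt\rho+\beta$ and $n_T=\sum_{\mathbf k}n_{\mathbf k}$, so that

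$$
|\psi_{\rm B}|^2=\rho+n_T+\sigma,\qquad\sigma=\sqrt\rho\,(\beta+\beta^*)+(\beta^*\beta-n_T).\tag{10}
$$

The constant part shifts the Fermi chemical potential to $\mu=\mu_{\rm F}-g(\rho+n_T)$. Integrating out the fermions gives

$$
-P_0(\mu)+gP_0'(\mu)\,\sigma-\tfrac12g^2\sigma\chi\sigma+O(g^3\sigma^3),
$$

together with the counterterms from $g_0-g$. Here $P_0$ is the ideal Fermi pressure, and $\chi(q,i\nu)$ is the Lindhard function, with $\chi(q\to0,0)=\kappa_{\rm F}$.

The total coefficient of $\beta^*\beta-n_T$ is $r=gP_0'(\mu)+2U(\rho+n_T)-\mu_{\rm B}$. At the stationary point, both $r$ and $\partial r/\partial\rho$ are $O(g^2)$. We treat this term as a vertex. Its first-order average vanishes, so it affects $u$ only from order $g^4$ on.

The remaining dependence on $\rho$ is of two kinds. Each explicit factor of $\rho$ in a loop diagram comes with at least $g^2$. Each $\rho$ derivative acting through $\mu$ supplies a factor $-g$. The second derivative through order $g^3$ therefore requires only the following diagrams:

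1. Those with no explicit $\rho$, through order $g$. They give $-P_0(\mu)$.
2. Those with one explicit $\rho$, through order $g^2$.
3. The tree term $U\rho^2/2$. Loop diagrams with an explicit $\rho^2$ start at $g^4$.

The second class contains $-\mu_{\rm B}\rho$, $2Un_T\rho$, and

$$
-\frac{g^2\rho}{2}\,T\sum_{\mathbf q,\nu}D(q,i\nu)\chi(q,i\nu),\qquad D=\frac{2\omega_q}{\nu^2+\omega_q^2},\tag{11}
$$

where $D$ is the propagator of $\beta+\beta^*$. With its counterterm, Eq. (11) equals $g^2\rho S$ (Appendix A). Thus

$$
\mathcal V=-\mu_{\rm B}\rho+U\big(\tfrac12\rho^2+2n_T\rho\big)-P_0(\mu)+g^2\rho S(\mu,T)+\mathcal R,\tag{12}
$$

where $\partial_\rho^2\mathcal R$ is of fourth order. Using $\partial\mu/\partial\rho=-g$, we obtain

$$
u=U-g^2\kappa_{\rm F}-2g^3\frac{\partial S}{\partial\mu}+\partial_\rho^2\mathcal R,\qquad w\simeq g^3\frac{\partial\kappa_{\rm F}}{\partial\mu}.\tag{13}
$$

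Equation (12) also gives $n_{\rm F}=P_0'(\mu)+O(g^2)$. Replacing $\mu$ by its ideal-gas value therefore changes $u$ only by $O(g^4)$. The same holds for replacing $T_{\rm c}$ by its ideal-gas value, since the first-order boson self-energy is a constant and does not shift $T_{\rm c}$. Appendix B extracts the logarithm in $\partial^2_\rho\mathcal R$, which completes Eq. (8).

The $O(a^4)$ remainder depends on the three-body scattering hypervolume and on effective-range parameters. In addition, $u_{\rm G}\propto|w|^{4/3}\propto a^4$. Equation (8) thus contains every order that is both universal and sharply defined.

### B. Collapse above and below $T_{\rm c}$

Since $U_{\rm c}(T_{\rm c})>0$, a weakly coupled mixture with $U=0$ cannot reach a continuous BEC transition. This extends the finding of Ref. [4] to any mass and density ratio.

The analytic criterion of Ref. [4], $2U>g^2\kappa_{\rm F}$, gives half the leading term of Eq. (8). It includes exchange for the direct interaction but not for the mediated one. The Aslamazov-Larkin term of the full SCTMA does contain this exchange at order $g^2$. At order $g^3$, it contains the $\mu$ derivative of only one of the two fermion lines in $S$.

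Because we expand the full fermion determinant, the Pauli principle holds at each order. Equations (6) and (12) show that the singular parts of the compressibilities are in the ratio

$$
\kappa_{\rm BB}:\kappa_{\rm FB}:\kappa_{\rm FF}=1:v:v^2,\qquad v=-g\kappa_{\rm F}-g^2\frac{\partial S}{\partial\mu}+O(g^3).\tag{14}
$$

For equal masses $m$, $S$ reduces to a single integral (Appendix A). Let $\lambda=(2\pi/mT)^{1/2}$, $\eta=\mu/T$, and $F_s(\eta)=-{\rm Li}_s(-e^\eta)$, so that $n_{\rm F}\lambda^3=F_{3/2}(\eta)$. The critical scattering length is

$$
a^{\rm c}_{\rm BB}=\frac{2a^2}{\lambda}F_{1/2}(\eta)+\frac{8a^3}{\lambda^2}\big[F_{1/2}(\eta)^2-J(\eta)\big]+\frac83(2\pi-3\sqrt3)\,n_{\rm F}a^4\ln\frac1{k_{\rm F}|a|}+O(a^4),\tag{15}
$$

where $J(\eta)=\int_0^\infty dy\,F_{-1/2}(\eta-y)\,{\rm Li}_{1/2}(e^{-y})$.

For the balanced mixture of Ref. [4], $F_{3/2}(\eta)=\zeta(3/2)$ at $T_{\rm c}$. Interpolation and quadrature by hand from tabulated Fermi-Dirac functions give $\eta\simeq1.85$, $F_{1/2}\simeq1.40$, and $J\simeq1.10$, while $k_{\rm F}\lambda\simeq5.37$. With $x=k_{\rm F}a$,

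$$
\begin{aligned}
k_{\rm F}a_{\rm BB}^{\rm c}(T_{\rm c})&\simeq0.52\,x^2+0.24\,x^3+0.049\,x^4\ln(1/|x|),\\
k_{\rm F}a_{\rm BB}^{\rm c}(0)&\simeq\frac2\pi x^2+\frac8{\pi^2}x^3+0.049\,x^4\ln(1/|x|).
\end{aligned}\tag{16}
$$

This answers the first open problem of Ref. [4] at weak coupling. As $x\to0^-$, a balanced mixture with $0.82\lesssim U/U_{\rm c}(0)<1$ condenses and then collapses at a lower temperature. This is the mechanism of Ref. [6].

The cubic term acts against that mechanism when $a<0$. In Eq. (16), the two thresholds cross at $x\simeq-0.2$. This number is only an estimate, since the $O(x^4)$ terms can move it.

The origin of the competition is visible for $T\ll\varepsilon_{\rm F}$. The part of $S$ containing $n_{\mathbf k}$ then tends to $-\kappa_{\rm F}n_T$, and the leading thermal terms are

$$
U_{\rm c}(T)-U_{\rm c}(0)\simeq-g^2\kappa_{\rm F}(0)\Big[\frac{\pi^2}{12}\Big(\frac T{\varepsilon_{\rm F}}\Big)^2+\frac{g\,n_T}{\varepsilon_{\rm F}}\Big].\tag{17}
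$$

Since $n_T\propto T^{3/2}$, the second term dominates at low temperature, although it is of higher order in $g$. We next determine this term to all orders in $g$ for dilute bosons.

## IV. Effects of thermal bosons at arbitrary Bose-Fermi coupling

We now fix $k_{\rm F}a$ and take $\delta=(n_{\rm B}/n_{\rm F})^{1/3}\to0$. We make the two assumptions of the Landau theory of dilute mixtures:

1. A single boson forms a polaron with nonzero residue, energy $E_{\rm P}(n_{\rm F})$, and mass $m^*$.
2. Few-polaron scattering has no resonance at threshold, and inelastic decay is negligible.

The only gapless excitations are then polarons and fermions near the Fermi surface. These assumptions exclude the molecular regime.

At $T=0$ and fixed $\mu_{\rm F}$, let $\mathcal E(n_{\rm B})$ be the energy density minus $\mu_{\rm F}n_{\rm F}$. Near the stability boundary,

$$
\mathcal E=\mathcal E(0)+E_{\rm P}n_{\rm B}+\tfrac12u_0n_{\rm B}^2+\tfrac16wn_{\rm B}^3+\cdots.
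$$

Thus $u(0)=u_0+wn_{\rm B}$, and the region of interest is $u_0=O(\delta^3)$. We show that, for $0\le T\le T_{\rm c}$,

$$
\boxed{u(T)=u(0)+\Theta\,n_{\rm B}\Big(\frac T{T_{\rm c}}\Big)^{3/2}+O(\delta^4),\qquad\Theta=2w+\frac{m_{\rm F}^4}{64\pi^2m^*}\Big(\frac{\partial E_{\rm P}}{\partial n_{\rm F}}\Big)^4.}\tag{18}
$$

Here and in Appendix C, error estimates hold up to powers of $\ln\delta$.

A polaron at rest scatters a Fermi-surface fermion in the forward direction with amplitude $\Gamma=\partial E_{\rm P}/\partial n_{\rm F}$, at any coupling [20]. Exchange of one particle-hole pair gives the interaction $-\Gamma^2\chi$. Thermal polarons have $q\sim\delta$ and $\nu\sim\delta^2$ in Fermi units. In this region, $\chi\simeq\kappa_{\rm F}(1-\pi m_{\rm F}|\nu|/2k_{\rm F}q)$, with the familiar Landau-damping term [21]. The static part is included in $u_0$. The action of the canonically normalized polaron field $\psi$ is therefore

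$$
\int d\tau\,d^3r\Big[\psi^*\Big(\partial_\tau-\frac{\nabla^2}{2m^*}+E_{\rm P}-\mu_{\rm B}\Big)\psi+\frac{u_0}2|\psi|^4+\frac w6|\psi|^6+\frac12|\psi|^2\,\hat V\,|\psi|^2\Big],\tag{19}
$$

where $\hat V$ has the kernel $\gamma|\nu|/q$, and $\gamma=m_{\rm F}^2\Gamma^2/4\pi$. From here on, $\omega_q$, $D$, and $n_T$ are defined with the mass $m^*$.

Appendix C shows that exactly three contributions enter $u$ through order $\delta^3$, even when the vertices omitted from Eq. (19) are included.

The first is the tree term, $u_0+w\rho$.

The second comes from contracting one pair of legs of the sextic vertex. There are nine ways to do so, as in the theory of three-body correlations in a Bose gas [22]. This adds $\tfrac32w\rho^2n_T$ to $\mathcal V$, and hence $3wn_T$ to $u$.

The third is of second order in $\hat V$. The part of this vertex with two condensate legs is $\tfrac12\rho\,(\beta+\beta^*)\hat V(\beta+\beta^*)$. It contributes $\tfrac12T\sum\ln(1+\rho D\gamma|\nu|/q)$ to $\mathcal V$, and the $\rho^2$ term gives

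$$
\Delta u=-\frac T2\sum_{\mathbf q,\nu}\frac{\gamma^2\nu^2}{q^2}D^2=-\frac{\gamma^2}{m^*}\sum_{\mathbf q}\omega_q\Big[\frac{1+2n_{\mathbf q}}{4\omega_q}+\frac12\frac{\partial n_{\mathbf q}}{\partial\omega_q}\Big].\tag{20}
$$

The bracket is $T\sum_\nu\nu^2/(\nu^2+\omega_q^2)^2$. Its temperature-independent part is already contained in $u_0$. Integration by parts gives $\sum_{\mathbf q}\omega_q\,\partial n_{\mathbf q}/\partial\omega_q=-\tfrac32n_T$, so that $\Delta u=\gamma^2n_T/4m^*$.

Adding the three terms,

$$
u(T)=u_0+w(\rho+3n_T)+\frac{\gamma^2}{4m^*}n_T+O(\delta^4).\tag{21}
$$

To the same accuracy, $n_{\rm B}=\rho+n_T$ and $n_T=n_{\rm B}(T/T_{\rm c})^{3/2}$. This gives Eq. (18).

The result also applies to cooling at fixed densities. Indeed, $n_{\rm F}=P_0'(\mu_{\rm F})-\kappa_{\rm F}\Gamma n_{\rm B}+O(\delta^4)$, so $\mu_{\rm F}$ changes only by $O(\delta^4)$. The fluctuation width $u_{\rm G}\sim\delta^{13/3}$ lies within the error term.

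At weak coupling, Eq. (13) gives $\Theta\simeq g^3\kappa_{\rm F}/\varepsilon_{\rm F}$. This reproduces the second term of Eq. (17), which was obtained independently from Eq. (9).

Since Eq. (18) is monotonic in $T$, the sign of $\Theta$ determines the outcome of cooling:

- If $\Theta<0$, the mixture is least stable at $T_{\rm c}$. Once it has condensed, it remains stable down to $T=0$. This is the case for weak attraction.
- If $\Theta>0$, a mixture with $-\Theta n_{\rm B}<u(0)<0$ condenses and then becomes unstable at

$$
T_{\rm clp}=T_{\rm c}\Big[\frac{|u(0)|}{\Theta n_{\rm B}}\Big]^{2/3}.\tag{22}
$$

The damping term in $\Theta$ is never negative, so the second case occurs whenever $w>0$. At unitarity with equal masses, $E_{\rm P}\simeq-0.616\,\varepsilon_{\rm F}$ and $m^*\simeq1.20\,m$ [23]. These values give $\Theta\simeq2w+29/(mk_{\rm F}^4)$. We do not calculate $w$ at strong coupling. It can be taken from a ground-state equation of state, such as those of Refs. [13,14].

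Equation (21) also fixes the largest stable boson density at a given $\mu_{\rm F}$. For small $u_0>0$ and $3w+\gamma^2/4m^*<0$,

$$
\frac{n_{\rm B}^{\max}(T=T_{\rm c})}{n_{\rm B}^{\max}(T=0)}=\Big(3-\frac{\gamma^2}{4m^*|w|}\Big)^{-1}.\tag{23}
$$

This ratio tends to $1/3$ for weak attraction, when the dilute limit is taken first. A Hartree theory, in which the fermions feel only the total boson density, gives $1$.

## V. Summary

We have obtained the critical Bose-Bose repulsion of a weakly coupled Bose-Fermi mixture through order $a^4\ln|a|$, for any mass and density ratio and all $T\le T_{\rm c}$. The compressibility matrix obeys the Pauli principle order by order. For dilute bosons in the polaron regime, we have expressed the leading thermal shift of the stability boundary through ground-state quantities, with no expansion in the coupling.

Whether reaching $T_{\rm c}$ guarantees stability at lower temperatures depends on the regime. It does not for a balanced mixture at sufficiently weak attraction. It does for sufficiently dilute bosons at fixed weak attraction. Comparable densities near unitarity offer no small parameter and remain an open problem.

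## Appendix A: Evaluation of $S$

Let $\Delta=\varepsilon_{\mathbf p+\mathbf k}-\varepsilon_{\mathbf p}$, so that $\chi=\sum_{\mathbf p}(f_{\mathbf p}-f_{\mathbf p+\mathbf k})/(\Delta-i\nu)$. Because $\chi$ is even in $\nu$, we may replace $D/2$ by $1/(\omega_k+i\nu)$ in Eq. (11). With $n(\cdot)$ the Bose function,

$$
T\sum_\nu\frac1{(\omega+i\nu)(\Delta-i\nu)}=\frac{1+n(\omega)+n(\Delta)}{\omega+\Delta}.\tag{A1}
$$

We also have $(f_{\mathbf p}-f_{\mathbf p+\mathbf k})[1+n(\Delta)]=f_{\mathbf p}(1-f_{\mathbf p+\mathbf k})$. Adding the counterterm $(g_0-g)\rho P_0'$ gives Eq. (9).

The terms containing $f_{\mathbf p}$ alone cancel, because $\mathcal P\sum_{\mathbf k}[(k^2+2\mathbf k\cdot\mathbf Q)^{-1}-k^{-2}]=0$ for any $\mathbf Q$. Let $b=m_{\rm B}/m_{\rm F}$ and $L(y,z)=\ln|(y+z)/(y-z)|$. Angular integration of the remaining terms gives

$$
S=\frac1{8\pi^4}\int_0^\infty\!\!\int_0^\infty dp\,dk\,pk\,f_p\Big[m_{\rm B}f_k\,L\big((1-b)p^2+(1+b)k^2,\,2pk\big)-m_{\rm F}n_k\sum_\pm L\big(2p,(1\pm b^{-1})k\big)\Big].\tag{A2}
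$$

For equal masses, the bracket is $m(f_k-n_k)L(p,k)$. Using $L(p,k)=2\int_0^\infty dr\,\sin(pr)\sin(kr)/r$, we find

$$
\int_0^\infty\!\!\int_0^\infty dp\,dk\,pk\,e^{-(j\varepsilon_p+l\varepsilon_k)/T}L(p,k)=\frac{\pi m^2T^2}{\sqrt{jl}\,(j+l)}.\tag{A3}
$$

For $\eta<0$, we expand both distributions in Boltzmann factors and write $(j+l)^{-1}=\int_0^\infty dy\,e^{-(j+l)y}$. Resumming,

$$
S=\frac m{2\pi\lambda^4}\int_0^\infty dy\,F_{1/2}(\eta-y)\big[F_{1/2}(\eta-y)-{\rm Li}_{1/2}(e^{-y})\big].\tag{A4}
$$

Both sides are analytic in real $\eta$, so Eq. (A4) holds for all $\eta$. Its derivative is $\partial S/\partial\mu=m(F_{1/2}^2-J)/(2\pi\lambda^4T)$, which gives Eq. (15).

As $T\to0$, Eq. (A4) gives $g^2S=(2/\pi^2)(k_{\rm F}a)^2\varepsilon_{\rm F}$, in agreement with Refs. [9,10].

## Appendix B: The logarithmic term

By the counting in Sec. III A, every fourth-order contribution to $u$ has at most two $\beta$ lines.

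There is no infrared logarithm. At $T>0$, fermion loops are regular at small momenta. If the two lines have independent momenta, each static line gives the convergent integral $\int d^3q/q^2$. If they have the same momentum, the integrand is $q^{-4}$ times a regular function of $q^2$. This gives only the power divergence assigned to $\phi$ in Sec. II. At $T=0$, the frequency integrals make the soft region convergent, as the counting in Appendix C shows.

Ultraviolet divergences arise only from vacuum subdiagrams. An $N$-body subdiagram with $n$ two-body vertices has $n-N+1$ loops and $2n-N$ propagators. Its degree of divergence is therefore

$$
5(n-N+1)-2(2n-N)=n-3N+5.
$$

The $N=2$ divergences are absorbed into $a$ and $a_{\rm BB}$. Through fourth order, the only other divergence is the logarithm with $N=3$ and $n=4$.

A contact operator with two identical fermions vanishes. The logarithm thus multiplies $\psi_{\rm F}^\dagger\psi_{\rm F}\psi_{\rm B}^{\dagger2}\psi_{\rm B}^2$, whose $\rho^2$ part is $n_{\rm F}\rho^2$ at every temperature. We may therefore compute its coefficient for one fermion at rest, coupled to $g\sqrt\rho\,(\beta+\beta^\dagger)$. Fourth-order perturbation theory gives

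$$
E_4=-g^4\rho^2\sum_{\mathbf k,\mathbf q}\Big[\frac1{e_k^2}\Big(\frac1{e_{\mathbf{kq}}}-\frac1{e_q}\Big)+\frac1{e_k\,e_{\mathbf{kq}}\,e_q}\Big],\tag{B1}
$$

where $e_k=k^2/2m_r$ and $e_{\mathbf{kq}}=(k^2+q^2+2\,\mathbf k\cdot\mathbf q\sin\theta)/2m_r$.

In the first term, completing the square gives $\sum_{\mathbf q}(e_{\mathbf{kq}}^{-1}-e_q^{-1})=-m_rk\cos\theta/2\pi$. In the second, we average over angles, put $q=yk$, and use

$$
\int_0^\infty\frac{dy}y\ln\frac{1+y^2+2y\sin\theta}{1+y^2-2y\sin\theta}=2\pi\theta.
$$

The result is

$$
E_4=-\frac{g^4m_r^3\rho^2}{\pi^3}\Big(\frac\theta{\sin\theta}-\cos\theta\Big)\int\frac{dk}k.\tag{B2}
$$

The medium cuts off the integral at $k\sim k_{\rm F}$. The upper limit is $k\sim1/|a|$, and shorter distances contribute a three-body contact coupling of order $a^4/m_r$. Adding $\partial_\rho^2(n_{\rm F}E_4)$ to $u$ gives the logarithm in Eq. (8).

As a check, the three-body wave function of Ref. [15], specialized to $a_{\rm BB}=0$, implies a three-body coupling that depends on the hyperradius $B$ as $-(32\pi a^4/m_r)(\theta/\sin\theta-\cos\theta)\ln(B/|a|)$. This agrees with Eq. (B2).

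## Appendix C: Power counting for dilute bosons

In Fermi units, $q\sim\delta$, $\nu\sim T\sim\delta^2$, and $\psi\sim\delta^{3/2}$. Processes at larger momenta or frequencies define the vertices of the polaron action. They depend on temperature only through Sommerfeld corrections of order $T^2\sim\delta^4$.

The free action density is of order $\delta^5$. A vertex with $2n$ legs and a coefficient of order $\delta^s$ therefore has relative order $\delta^{3n-5+s}$. These factors multiply in a diagram. Since $u\rho^2\sim\delta^9$, we need all diagrams through relative order $\delta^4$ that have at least four condensate legs.

Nonanalytic vertices come from loops of fermions near the Fermi surface. A zero-momentum insertion in such a loop is a derivative with respect to $\mu_{\rm F}$ and causes no enhancement. A loop with two momentum-carrying insertions is $\chi$, whose nonanalytic part is $O(\delta)$.

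Now consider a loop with $n\ge3$ momentum-carrying insertions. Its nonanalytic part comes from the frequency window, of width $\delta^2$, in which poles lie on both sides of the radial contour. The radial integral leaves $n-1$ denominators, each of order $\delta^2$ or larger. The loop involves at least two independent momentum directions. For each of them, either the Fermi velocity is perpendicular to it within an angle $\delta$, or one denominator is of order $\delta$. In both cases we gain a factor $\delta$. The loop is thus at most of order $\delta^2\,\delta^{-2(n-1)}\,\delta^2=\delta^{6-2n}$, and its relative order is $\delta^{n+1}$.

The resulting vertices are listed below. The last column uses the fact that every vertex in an irreducible loop diagram has at least two internal legs.

| Vertex | Relative order | Condensate legs in a loop diagram |
|---|---|---|
| Quadratic corrections, including the residual chemical potential | $\delta^2$ or higher | 0 |
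| Landau damping $\hat V$ | $\delta^2$ | $\le2$ |
| Other quartic terms depending on $q$ or $\nu$ | $\delta^3$ or higher | $\le2$ |
| $u_0$ | $\delta^4$ | $\le2$ |
| $w$ | $\delta^4$ | $\le4$ |
| Sextic loop with three momentum-carrying insertions | $\delta^4$ or higher | $\le3$ |
| All others | $\delta^5$ or higher | not needed |

A loop diagram of relative order at most $\delta^4$ can have four condensate legs in only two ways. It has either one $w$ vertex or two $\hat V$ vertices. Together with the tree terms, these are the three contributions in Eq. (21).

## References

[1] B. J. DeSalvo, K. Patel, G. Cai, and C. Chin, Nature **568**, 61 (2019).

[2] G. Modugno *et al.*, Science **297**, 2240 (2002).

[3] M. Duda *et al.*, Nat. Phys. **19**, 720 (2023).

[4] K. Manabe and Y. Ohashi, Phys. Rev. A **103**, 063317 (2021).

[5] L. Viverit, C. J. Pethick, and H. Smith, Phys. Rev. A **61**, 053605 (2000).

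[6] S. T. Chui and V. N. Ryzhov, arXiv:cond-mat/0211411.

[7] X.-J. Liu, M. Modugno, and H. Hu, arXiv:cond-mat/0307639.

[8] K. Shirasaki, E. Nakano, and H. Yabu, arXiv:1412.4491.

[9] A. P. Albus, S. A. Gardiner, F. Illuminati, and M. Wilkens, Phys. Rev. A **65**, 053607 (2002).

[10] L. Viverit and S. Giorgini, Phys. Rev. A **66**, 063604 (2002).

[11] Z.-Q. Yu, S. Zhang, and H. Zhai, Phys. Rev. A **83**, 041603 (2011).

[12] X. Shen, N. Davidson, G. M. Bruun, M. Sun, and Z. Wu, Phys. Rev. Lett. **132**, 033401 (2024).

[13] C. Gualerzi, L. Pisani, and P. Pieri, SciPost Phys. **19**, 039 (2025).

[14] S. Foster, O. Bleu, J. Levinsen, and M. M. Parish, arXiv:2601.12777.

[15] Z. Wang and S. Tan, arXiv:2103.13869.

[16] T. T. Wu, Phys. Rev. **115**, 1390 (1959).

[17] J. Levinsen, O. Bleu, and M. M. Parish, arXiv:2409.03406.

[18] G. Baym, J.-P. Blaizot, M. Holzmann, F. Laloë, and D. Vautherin, Phys. Rev. Lett. **83**, 1703 (1999).

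[19] P. Arnold, G. Moore, and B. Tomášik, Phys. Rev. A **65**, 013606 (2001).

[20] Z. Yu and C. J. Pethick, arXiv:1204.5282.

[21] J. A. Hertz, Phys. Rev. B **14**, 1165 (1976).

[22] Yu. Kagan, B. V. Svistunov, and G. V. Shlyapnikov, JETP Lett. **42**, 209 (1985).

[23] R. Combescot and S. Giraud, Phys. Rev. Lett. **101**, 050404 (2008).
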